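\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[equation]{Example}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\FF}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\tilde{\mathcal F}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\uni}{{\mathrm{uni}}}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\eu}{\mathrm{eu}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lie}{Lie}
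\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}{\Large\bf Actions of relative Weyl groups: signs and stabilizers}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}{\sc General introduction}\end{center}

\medskip

Let $K$ be the complex on a connected reductive group $G$ induced from a cuspidal local system on a unipotent class of a Levi subgroup $L$. There are two natural identifications of $\End K$ with the group algebra of $N_G(L)/L$. Lusztig's isomorphism $\Theta$ \cite[Theorem 9.2]{Lu1} is the one used to tabulate the generalized Springer correspondence. Bonnaf\'e's isomorphism $\Theta'$ \cite{Bo1} is the one that can be followed through a twist of the Frobenius endomorphism. Bonnaf\'e proved that they differ by a linear character $\gamma$, and he expressed $\gamma$ through a morphism $\varphi$ which describes a certain stabilizer. He did not compute either of them in general. The character $\gamma$ occurs as a factor in the values of character sheaves at unipotent elements \cite[\S 8]{Bo1}, \cite{Ta}.

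As far as we know, apart from cases where it is trivial for formal reasons, $\gamma$ has been computed in two situations. Waldspurger treated symplectic and special orthogonal groups in odd characteristic \cite[Lemma VIII.9]{Wa}. Bonnaf\'e computed $\varphi$, hence $\gamma$, for the regular unipotent class in good characteristic \cite{Bo3}. This leaves the spin groups and bad characteristic.

We prove a closed formula for $\gamma$, valid for every group and every characteristic, with no case analysis. We then determine the stabilizer, and with it $\varphi$, for an arbitrary unipotent class of an arbitrary Levi subgroup.

\bigskip

\begin{center}{\sc Introduction to the results}\end{center}

\medskip

Let $P=LV$ and $P^-=LV^-$ be opposite parabolic subgroups of $G$, let $v\in L$ be unipotent, and let $u\in vV$ lie in the class induced from that of $v$. In \S\ref{sec:prelim} we check that
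$$\eps(n)=(-1)^{\dim C_{V\cap\, nV^-n^{-1}}(v)}$$
defines a linear character of $N_G(L)\cap C_G(v)$. In \S\ref{sec:stalk} we induce an arbitrary irreducible equivariant local system on the class of $v$, and we compute the action of the whole endomorphism algebra on the top cohomology of the stalk at $v$. It is the obvious action multiplied by $\eps$ (Theorem \ref{thm:stalk}). In the cuspidal case this gives our first main result (Theorem \ref{thm:gamma}):
$$\gamma=\sgn\cdot\,\eps .$$
Thus, if $s$ is a simple reflection of $N_G(L)/L$ and $M\supset L$ is the corresponding Levi subgroup,
$$\gamma(s)=(-1)^{\frac12(\dim C_M(v)-\dim C_L(v))-1}.$$
All the values are listed in \S\ref{sub:table}.

Bonnaf\'e's stabilizer is a subgroup $H$ of $(N_G(L)\cap C_G(v))/C_L^\circ(v)$, defined for every $v$. He showed that $H$ is the graph of a morphism $\varphi$ provided that $C_G(u)\subset P$ and $A_L(v)=A_G(v)$ \cite[Corollary 3.12]{Bo1}. Both conditions hold in the cuspidal case \cite{Bo2}. In \S\ref{sec:compare} we compare $\Theta'$ with Lusztig's action when the local system is not cuspidal. In \S\ref{sec:stab} we deduce our second main result (Theorem \ref{thm:H}), which determines $H$ with no hypothesis on $(G,L,v)$. The answer is less closed than the formula for $\gamma$: it is a finite computation with characters of Weyl groups. Its input is the generalized Springer correspondence, which is now known in all cases (see the introduction of \cite{LuSh}). It yields a formula for $\varphi$ whenever $\varphi$ is defined (Corollary \ref{cor:phi}). We also show that the endomorphism algebra is always an untwisted group algebra (Corollary \ref{cor:untwisted}). Finite fields appear in \S\ref{sec:frob}.

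The sign $\eps$ comes from an equivariant Euler class. The use of equivariant cohomology in Springer theory is not new. It is central in Lusztig's work on graded Hecke algebras \cite{Lu2}, where a class of the same kind governs the induction theorem over $\mathbb C$, and Treumann \cite{Tr} proved induction theorems for Springer representations by localization. Over $\mathbb C$, Lie algebra analogues of $H$ occur as Weyl groups of symplectic varieties \cite{Na}.

\section*{Notation}

\noindent{\bf Fields and sheaves.} We work over an algebraically closed field $\FF$ of characteristic $p\geqslant0$, with $\Ql$-sheaves, $\ell\neq p$. Functors are derived and Tate twists are trivialized. The complex $IC(\overline Y,\mathcal L)$ restricts on $Y$ to $\mathcal L$ in degree $0$. Equivariant complexes are objects of the equivariant derived category. For a connected group, every morphism of equivariant perverse sheaves is equivariant. An equivariant local system on an orbit is identified with the representation of the component group of a stabilizer on the stalk.

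\medskip

\noindent{\bf Reductive groups.} The group $G$ is connected reductive, and $P$, $P^-$, $L$, $V$, $V^-$, $v$, $u$ are as above. Centralizers carry their reduced structure, and $A_G(g)=C_G(g)/C_G^\circ(g)$. We write $C$ for the $L$-class of $v$ and $O$ for its $G$-class, and we set
$$Z=Z(L)^\circ,\qquad A=A_L(v),\qquad N=N_G(L)\cap C_G(v),$$
$$W_G(L,v)=N/C_L^\circ(v),\qquad W^\circ_G(L,v)=(N\cap C_G^\circ(v))/C_L^\circ(v),$$
$$\delta(g)=\dim C_G(g)-\dim C_L(v),\qquad d=\tfrac12\delta(v).$$
Recall that $\delta(u)=0$. The group $C_G^\circ(v)\cap L$ is the centralizer of $Z$ in $C_G^\circ(v)$, so it is connected. Hence $A$ embeds in $A_G(v)$, and $A$ commutes with $W_G^\circ(L,v)$. An element of $N$ and its images in $W_G(L,v)$ and $A_G(v)$ are denoted by the same letter.

\medskip

\noindent{\bf Finite groups.} Let $\Gamma'\subset\Gamma$ be finite groups and let $E$ be an irreducible $\Gamma'$-module, with central idempotent $e_E\in\Ql\Gamma'$. If $F$ is a $\Gamma$-module with $e_EF\ne0$, we put
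$$\psi_{F,E}(x)=\frac{\Tr(xe_E,F)}{\Tr(e_E,F)}\qquad(x\in\Gamma).$$
This function depends only on the characters of $E$ and $F$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Centralizers} We shall use the following two facts \cite[Lemmas 1.1 and 1.2]{Bo1}.

\begin{lem}[Lusztig, Spaltenstein]\label{lem:dim}
Let $l\in L$ and $g\in G$, and let $(l)_L$ be the $L$-class of $l$.

{\rm(a)} $\dim\{xP\mid x^{-1}gx\in(l)_LV\}\leqslant\frac12(\dim C_G(g)-\dim C_L(l))$.

{\rm(b)} $C_V(l)$ is connected.
\end{lem}

Fix a cocharacter $\lambda$ of $Z$ whose weights on $\Lie V$ are positive. The next lemma is a variant of \cite[Lemma 2.9]{Lu1}.

\begin{lem}\label{lem:orbit}
{\rm(a)} $\dim C_V(v)=\dim C_{V^-}(v)=d$.

{\rm(b)} $\overline O\cap vV$ is the $V$-orbit of $v$. Hence $\overline O\cap CV$ is the $P$-class $(v)_P$, which is smooth and closed of codimension $d$ in $CV$.
\end{lem}

\begin{proof}
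(a) The Lie algebras of $C_V(v)$, $C_L(v)$ and $C_{V^-}(v)$ are the parts of $\Lie C_G(v)$ on which $\lambda$ has positive, zero and negative weights \cite[Proposition 2.1.8]{CGP}. So $\dim C_V(v)+\dim C_{V^-}(v)=2d$. The map $x\mapsto xP$ embeds $C_{V^-}(v)$ in the variety of Lemma \ref{lem:dim}(a) for $g=l=v$. Thus $\dim C_{V^-}(v)\leqslant d$, and by symmetry $\dim C_V(v)\leqslant d$.

(b) Let $y\in\overline O\cap vV$. Then $\lambda(t)y\lambda(t)^{-1}$ tends to $v$ as $t\to0$. The conjugates of $v$ under $VP^-$ form a $\lambda$-stable open neighbourhood of $v$ in $\overline O$, so $y$ is one of them. Hence there is $x\in V$ with $x^{-1}yx\in P^-\cap vV=\{v\}$. The codimension follows from (a) and from $C_P(v)=C_L(v)C_V(v)$.
\end{proof}

\subsection{A sign character} Let $\cR$ be the set of primitive elements $\alpha$ of the character lattice $X(Z)$ such that some positive multiple of $\alpha$ is a weight of $\Lie G$. Let $\cR^+$ be the subset coming from $\Lie V$. For $\alpha\in\cR$, put
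$$M_\alpha=C_G(\ker\alpha),\qquad d_\alpha=\tfrac12(\dim C_{M_\alpha}(v)-\dim C_L(v)).$$
By Lemma \ref{lem:orbit}(a) for $M_\alpha$, the integer $d_\alpha$ counts the weights of $\Lie C_G(v)$ which are positive multiples of $\alpha$.

Let $S=H_Z^*(\mathrm{pt})$ be the symmetric algebra of $X(Z)\otimes\Ql$, with generators in degree $2$, and let $\Delta=\prod_{\alpha\in\cR^+}\alpha^{d_\alpha}\in S$. The group $N$ permutes $\cR$, and $d_{n\alpha}=d_\alpha=d_{-\alpha}$. So $n(\Delta)=\eps(n)\Delta$ for a linear character $\eps$ of $N/C_L(v)$, namely
\begin{equation}\label{eq:eps}
\eps(n)=\prod_{\alpha\in\cR^+\cap\,-n\cR^+}(-1)^{d_\alpha}=(-1)^{\dim C_{V\cap\, nV^-n^{-1}}(v)}.
\end{equation}
For the second equality, apply \cite[Proposition 2.1.8]{CGP} to the action of the cocharacter $n(\lambda)$ on $C_V(v)$. Changing $P$ changes $\Delta$ by a sign, so $\eps$ does not depend on $P$.

\begin{lem}\label{lem:euler}
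Let $\eu\in S$ be the product of the weights of $Z$ on the normal space to $(v)_P$ in $CV$ at $v$. Then $\eu$ is a non-zero scalar multiple of $\Delta$. In particular $n(\eu)=\eps(n)\eu$ for $n\in N$.
\end{lem}

\begin{proof}
Orbit maps may be inseparable, so we argue with dimensions of fixed point sets. Let $Z'$ be either $Z$ or some $\ker\alpha$, and let $M=C_G(Z')$. The number of weights trivial on $Z'$ is the difference between the dimensions at $v$ of $(CV)^{Z'}$ and of $((v)_P)^{Z'}$. The first variety is $C(V\cap M)$. The equivariant homeomorphism $P/C_P(v)\to(v)_P$ shows that the second has dimension $\dim(P\cap M)-\dim C_{P\cap M}(v)$ at $v$. The difference is $\dim C_{V\cap M}(v)$, which is $0$ for $Z'=Z$ and $d_\alpha$ for $Z'=\ker\alpha$. Since every weight is a multiple of some $\alpha\in\cR^+$, the lemma follows.
\end{proof}

\subsection{Parabolic induction}\label{sub:ind}
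Let $\bar\pi:G\times_PP\to G$ be the projective morphism $g*x\mapsto gxg^{-1}$. An $L$-equivariant complex $B$ on $L$ can be pulled back to $P$, and then defines a $G$-equivariant complex $\tilde B$ on $G\times_PP$. We set $\ind B=\bar\pi_*\tilde B$.

Let $L_\reg$ be the open set of $l\in L$ whose semisimple part $l_s$ satisfies $C_G^\circ(l_s)\subset L$, and let $Z_\reg=Z\cap L_\reg$. Let $X^+$ (respectively $Y^+$) be the set of elements of $G$ whose semisimple part has a conjugate in $Z$ (respectively in $Z_\reg$). Then $X^+$ is closed and $Y^+$ is open in $X^+$. We take the following from \cite[\S1]{Bo1}.
\begin{itemize}
\item $\Omega=G\times_LL_\reg$ is identified with the open subset $G\times_PL_\reg V$ of $G\times_PP$, and the restriction $\eta:\Omega\to G$ of $\bar\pi$ is \'etale.
\item $N_G(L)/L$ acts on $\Omega$ over $G$ by $(g*l)n=gn*n^{-1}ln$.
\item The part of $G\times_PZL_\uni V$ over $Y^+$ is $\tilde Y^+=G\times_LZ_\reg L_\uni\subset\Omega$. The restriction $\eta^+:\tilde Y^+\to Y^+$ of $\eta$ is a Galois covering with group $N_G(L)/L$.
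\end{itemize}
Each fibre of the Steinberg map is a finite union of classes. Therefore
\begin{equation}\label{eq:strata}
\dim\{g\in X^+\mid\dim C_G(g)\geqslant j\}\leqslant\dim Z+\dim G-j,
\end{equation}
and the inequality is strict if $X^+$ is replaced by $X^+\setminus Y^+$.

\medskip

{\it From now on $U$ is an irreducible $A$-module, $\zeta$ is its character, and $\cE$ is the corresponding local system on $C$. It is not assumed to be cuspidal.}

\medskip

Let $K=K(\zeta)=\bar\pi_*\tilde K$ be the complex induced from $IC(Z\overline C,\Ql\boxtimes\cE)$. For $g\in G$, let $\cP_g\supset\cP_g^0$ be the fibres of $\bar\pi$ over $g$ in $G\times_PZ\overline CV$ and in $G\times_PZCV$.

\begin{lem}\label{lem:bound}
We have $\cH_g^iK=0$ for $i>\delta(g)$, and the map $H_c^{\delta(g)}(\cP_g^0,\tilde K)\to\cH_g^{\delta(g)}K$ is surjective.
\end{lem}

\begin{proof}
Cut $\cP_g$ into finitely many pieces according to the $L$-class $zC'$ of the Levi component, where $z\in Z$ and $C'\subset\overline C$. Put $c=\dim C-\dim C'$. By Lemma \ref{lem:dim}(a), the piece has dimension at most $(\delta(g)-c)/2$. On it, $\tilde K$ lies in degree $0$ if $C'=C$, and in degrees $<c$ otherwise. Both assertions follow.
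\end{proof}

Let $\tilde Y=G\times_LZ_\reg C$, let $\pi:\tilde Y\to Y$ be the restriction of $\eta$ onto its image, and let $\cF$ be the local system $\tilde K|_{\tilde Y}$. Then $K=IC(\overline Y,\pi_*\cF)$ \cite[Proposition 4.5]{Lu1}. Cuspidality plays no part in this. Indeed the equality is clear over $Y^+$, and outside $Y^+$ the strict support conditions for $K$ and its dual follow from Lemma \ref{lem:bound} and the strict form of (\ref{eq:strata}).

The stalk of $\cF$ at $g*zv$ consists of symbols $[g,z,\xi]$ with $\xi\in U$, subject to $[gc,z,\xi]=[g,z,c\xi]$ for $c\in C_L(v)$. Let $N_\zeta$ be the stabilizer of $\zeta$ in $N$. Take $n\in N_\zeta$ and $\theta\in GL(U)$ such that $\theta a=(nan^{-1})\theta$ for all $a\in A$. The rule
\begin{equation}\label{eq:theta}
[g,z,\xi]\longmapsto[gn^{-1},nzn^{-1},\theta\xi]
\end{equation}
defines an automorphism of $\pi_*\cF$, hence an automorphism $\Theta'_{n,\theta}$ of $K$. We have $\Theta'_{n,\theta}\Theta'_{n',\theta'}=\Theta'_{nn',\theta\theta'}$. Choosing one pair $(n,\theta)$ over each element of $N_\zeta/C_L(v)$ gives a basis of $\End K$, by Clifford theory for the Galois covering $\pi$ (see \cite[Proposition 3.5]{Lu1}). If $n$ centralizes $A$, we write $\Theta'_n=\Theta'_{n,1}$.

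\subsection{The generalized Springer correspondence}\label{sub:gsc}
Let $(L_0,v_0,\cE_0)$, with $L_0\subset L$, be a cuspidal datum whose series in $L$ contains $(C,\cE)$. Put
$$\cW=N_G(L_0)/L_0,\qquad\cW_L=N_L(L_0)/L_0 .$$
These are Weyl groups. Let $K_0^G$ and $K_0^L$ be the complexes induced from this datum to $G$ and to $L$, as in \S\ref{sub:ind}, and write $K_0^G=IC(\overline{Y_0},\pi_{0*}\cF_0)$. The following results are in \cite[6.5, \S8 and \S9]{Lu1}; for this form of (c), see also \cite[1.12]{LuSh}.

\begin{theo}[Lusztig]\label{thm:gsc}
{\rm(a)} There is a canonical isomorphism $\Theta:\Ql\cW\to\End K_0^G$. Over $Y_0$, the automorphism $\Theta_x$ maps the summand $(\cF_0)_y$ onto the summand $(\cF_0)_{yx^{-1}}$, for $y\in\tilde Y_0$. The isomorphism $K_0^G=\ind K_0^L$ is $\cW_L$-equivariant.

{\rm(b)} Let $g$ run over representatives of the unipotent classes and $\rho$ over $\Irr A_G(g)$. Then
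$$K_0^G|_{G_\uni}=\bigoplus_{g,\rho}E_{g,\rho}\otimes IC(\overline{(g)_G},\rho)[\dim C_{L_0}(v_0)-\dim C_G(g)],$$
where the non-zero $E_{g,\rho}$ are the irreducible $\cW$-modules, each occurring once.

{\rm(c)} Let $E$ be the $\cW_L$-module attached to $(v,\zeta)$ by {\rm(b)} for $L$. Consider the permutation representation of $A_G(g)\times A$ on the irreducible components of dimension $\frac12(\dim C_G(g)+\dim C_L(v))+\dim V$ of $\{x\in G\mid x^{-1}gx\in vV\}$. The multiplicity of $\rho\otimes\zeta^*$ in it equals the multiplicity of $E$ in $E_{g,\rho}$.

{\rm(d)} The sign representation of $\cW$ is $E_{v_0,\rho}$ for some $\rho$.
\end{theo}

Put $K_\uni=K|_{G_\uni}$ and $\nu=\dim C_L(v)-\dim C_{L_0}(v_0)$. By (a), and by (b) for $L$, the $E$-isotypic part of $K_0^G|_{G_\uni}$ is $E\otimes K_\uni[-\nu]$. Comparison with (b) for $G$ gives
\begin{equation}\label{eq:decomp}
K_\uni=\bigoplus_{g,\rho}Q_{g,\rho}\otimes IC(\overline{(g)_G},\rho)[-\delta(g)],\qquad e_EE_{g,\rho}=E\otimes Q_{g,\rho},
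\end{equation}
where $Q_{g,\rho}=\Hom_{A_G(g)}(\rho,\cH_g^{\delta(g)}K)$.

For $g=v$, the variety in (c) is $C_G(v)V$, by Lemma \ref{lem:orbit}. Since $C_V(v)$ is connected of dimension $d$, its components have the required dimension and are indexed by $A_G(v)$. Hence
\begin{equation}\label{eq:dim}
\dim\cH_v^{2d}K=[A_G(v):A]\,\zeta(1).
\end{equation}

\section{Action on the stalk at $v$}\label{sec:stalk}

\subsection{Restriction to a fixed point}
The torus $Z$ acts trivially by conjugation on the variety $Zv$. The equivariant cohomology groups $H_Z^j(K_{zv})$, $z\in Z$, are therefore the stalks of a constructible sheaf $\mathcal S^j$ on $Z$. To see this, approximate the classifying space of $Z$ by a product of projective spaces and use proper base change.

The map $zv\mapsto1*zv$ is a $Z$-equivariant section of $\bar\pi$ over $Zv$, along which $\tilde K$ is the constant sheaf $U$. Restriction to this section is a morphism from $\mathcal S^j$ to the constant sheaf $S^j\otimes U$. We denote its stalks by
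$$r_z:H_Z^*(K_{zv})=H_Z^*(\cP_{zv},\tilde K)\longrightarrow S\otimes U .$$
Since $K$ is $G$-equivariant, each $n\in N$ also gives maps $n_*:H_Z^*(K_{zv})\to H_Z^*(K_{nzn^{-1}v})$, semilinear for the action of $n$ on $S$.

\begin{lem}\label{lem:r}
On $H_Z^*(K_v)$ we have $r_1\circ\Theta'_{n,\theta}=(n\otimes\theta)\circ r_1\circ n_*^{-1}$.
\end{lem}

\begin{proof}
We show that $r_z\circ\Theta'_{n,\theta}=(n\otimes\theta)\circ r_{n^{-1}zn}\circ n_*^{-1}$ for all $z\in Z$. The difference of the two sides is a morphism from $\mathcal S^j$ to a constant sheaf. A subsheaf of a constant sheaf on $Z$ which vanishes on a dense open subset is zero. So we may assume that $z\in Z_\reg$.

Then $H_Z^*(K_{zv})=S\otimes K_{zv}$ is spanned by the elements $s\otimes[g,g^{-1}zg,\xi]$ with $g\in N$. The map $r_z$ sends such an element to $s\otimes g\xi$ if $g\in C_L(v)$, and to $0$ otherwise. The map $n_*^{-1}$ sends it to $n^{-1}(s)\otimes[n^{-1}g,g^{-1}zg,\xi]$. By (\ref{eq:theta}), both sides kill it unless $g\in nC_L(v)$, and for $g=n$ both send it to $s\otimes\theta\xi$.
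\end{proof}

\subsection{The top degree}
We realize $\Ind_A^{A_G(v)}U$ as the space of functions $f:A_G(v)\to U$ such that $f(ac)=c^{-1}f(a)$ for $c\in A$, with the action by left translation.

\begin{theo}\label{thm:stalk}
There is an isomorphism of $A_G(v)$-modules $\cH_v^{2d}K\simeq\Ind_A^{A_G(v)}U$ under which
$$(\Theta'_{n,\theta}f)(a)=\eps(n)\,\theta\bigl(f(an)\bigr)$$
for all pairs $(n,\theta)$ as in \S\ref{sub:ind}.
\end{theo}

\begin{proof}
{\it Step 1: a lift to equivariant cohomology.} Let $i:O\to G_\uni$ be the inclusion, and let $Q=\cH_v^{2d}(i^!K_\uni)$. By (\ref{eq:decomp}), $i^!K_\uni$ has no cohomology in degrees $<2d$, and the natural map $Q\to\cH_v^{2d}K$ is bijective. The first property gives $Q=H_Z^{2d}((i^!K_\uni)_v)$. So the morphism $i^!\to i^*$ defines a map
$$\sigma:Q\longrightarrow H_Z^{2d}(K_v).$$
By naturality, $\sigma$ commutes with $N$ and with $\End K$.

\smallskip

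{\it Step 2: the isomorphism.} Restrict $\tilde K$ to $G\times_P\overline CV$, and let $\tilde\imath$ be the inclusion of the preimage of $O$ in this variety. By base change, $Q=H^{2d}(\cP_v,\tilde\imath^!\tilde K)$. The open subset $G\times_PCV$ is smooth, and $\tilde K$ is a local system on it. By Lemma \ref{lem:orbit}, it meets the preimage of $O$ in the smooth closed subvariety $\tilde O=G\times_P(v)_P$, of codimension $d$. By purity, $\tilde\imath^!\tilde K=\tilde K[-2d]$ on $\tilde O$.

The fibre of $\tilde O$ over $v$ is $\cP_v^0=\{a*v\mid a\in C_G(v)\}$. It is a single $C_G(v)$-orbit, and the stabilizer $C_P(v)$ has component group $A$. Restriction to $\cP^0_v$ thus gives an $A_G(v)$-equivariant map
$$\beta:Q\longrightarrow H^0(\cP_v^0,\tilde K)=\Ind_A^{A_G(v)}U .$$
This map comes from the morphism $i^!K_\uni\to(\bar\pi|_{\tilde O})_*\tilde K[-2d]$ of complexes on $O$; base change holds because $O$ is homogeneous. Apply Verdier duality on $O$, noting that $\dim G\times_P\overline CV=\dim O+2d$. We find that $\beta$ is the transpose of the surjection of Lemma \ref{lem:bound} for $g=v$ and the dual character $\zeta^*$. So $\beta$ is injective, and it is bijective by (\ref{eq:dim}).

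\smallskip

{\it Step 3: the sign.} On $\tilde O$, the morphism $\tilde\imath^!\tilde K\to\tilde\imath^*\tilde K$ is multiplication by the equivariant Euler class of the normal bundle. At the $Z$-fixed point $1*v$, this class is the element $\eu$ of Lemma \ref{lem:euler}. Hence
$$r_1\sigma(q)=\eu\otimes\beta(q)(1)\qquad(q\in Q).$$
Lemmas \ref{lem:r} and \ref{lem:euler} now give
$$\eu\otimes\beta(\Theta'_{n,\theta}q)(1)=n(\eu)\otimes\theta\bigl(\beta(n^{-1}q)(1)\bigr)=\eps(n)\,\eu\otimes\theta\bigl(\beta(q)(n)\bigr).$$
Since $\eu\ne0$, this is the required formula for $a=1$. As $\Theta'_{n,\theta}$ commutes with $A_G(v)$, replacing $q$ by $a^{-1}q$ gives it for every $a$.
\end{proof}

Frobenius reciprocity turns this into the following statement.

\begin{coro}\label{cor:stalk}
We have $Q_{v,\rho}\simeq\Hom_A(\rho,U)$. If $n$ centralizes $A$, then $\Theta'_n$ acts on this space by $\phi\mapsto\eps(n)\,\phi\circ\rho(n)^{-1}$. In particular, for $w\in W_G^\circ(L,v)$, the automorphism $\Theta'_w$ acts on $\cH_v^{2d}K$ as the scalar $\eps(w)$.
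\end{coro}

\section{The character $\gamma$}\label{sec:gamma}

{\it In this section $\cE$ is cuspidal.} Then $A=A_G(v)$, and $W_G^\circ(L,v)$ is identified with the Coxeter group $N_G(L)/L$ \cite[\S5.2]{Bo1}. We denote its sign character by $\sgn$. The map $w\mapsto\Theta'_w$ is Bonnaf\'e's isomorphism \cite[Proposition 6.4]{Bo1}, and $\gamma=\gamma^G_{L,v,\zeta}$ is defined by $\Theta'_w=\gamma(w)\Theta_w$.

\subsection{The formula} A simple reflection $s$ corresponds to a node of the Dynkin diagram of $G$ outside that of $L$. Let $M\supset L$ be the Levi subgroup obtained by adding this node, and put
$$d_s=\dim C_{V\cap M}(v)=\tfrac12(\dim C_M(v)-\dim C_L(v)).$$

\begin{theo}\label{thm:gamma}
For every connected reductive group $G$, in every characteristic, and for every cuspidal datum $(L,v,\zeta)$, we have
$$\gamma^G_{L,v,\zeta}(w)=\sgn(w)\,(-1)^{\dim C_{V\cap\, wV^-w^{-1}}(v)}\qquad(w\in W_G^\circ(L,v)).$$
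In particular $\gamma$ does not depend on $\zeta$, and $\gamma(s)=(-1)^{d_s-1}$ for every simple reflection $s$.
\end{theo}

\begin{proof}
Here $L_0=L$ and $K=K_0^G$. By Theorem \ref{thm:gsc}(b) and (d), $\cH_v^{2d}K$ contains a non-zero vector on which $\Theta_w$ acts as $\sgn(w)$. By Corollary \ref{cor:stalk}, $\Theta'_w$ acts on it as $\eps(w)$. So $\gamma=\sgn\cdot\,\eps$, and we apply (\ref{eq:eps}). For a simple reflection, $V\cap sV^-s^{-1}=V\cap M$.
\end{proof}

\subsection{The values}\label{sub:table}
If the node of $s$ is not joined to the diagram of $L$, then $V\cap M$ is a root subgroup centralized by $v$, so $\gamma(s)=1$. Otherwise, let $M'$ be the simple factor of $M$ containing the node, let $L'=L\cap M'$, and let $v'$ be the component of $v$ in $M'$. The integer $d_s$ depends only on $(M',L',v')$, up to isogeny and central tori. By the classification of cuspidal pairs \cite[\S\S10--15]{Lu1}, \cite{LuSp}, \cite{Sp}, the possibilities are those in the table below. There $k\geqslant1$, and unipotent elements of classical groups are given by their Jordan blocks. For $p=2$, type $B$ is replaced by the isogenous type $C$.

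\begin{coro}
The remaining values of $\gamma$ on simple reflections are as follows.
$$\begin{array}{c|c|c|c|c|c}
p&M'&L'&v'&d_s&\gamma(s)\\ \hline
p\nmid k&GL_{2k}&GL_k\times GL_k&\text{\rm regular}&k&(-1)^{k-1}\\
\ne2&Sp_{m+2}&GL_1\times Sp_m&(2k,\dots,4,2)&k+1&(-1)^k\\
\ne2&SO_{m+2}&GL_1\times SO_m&(2k-1,\dots,3,1)&k&(-1)^{k-1}\\
\ne2&SO_{m+4}&GL_2\times SO_m&(2)\times(2k-1,2k-5,\dots)&k+1&(-1)^k\\
2&Sp_{m+2}&GL_1\times Sp_m&(4k,\dots,8,4)&k+1&(-1)^k\\
2&SO_{m+2}&GL_1\times SO_m&(4k-2,\dots,6,2),\ k\text{ \rm even}&k&-1\\
3&E_7&E_6&\text{\rm regular}&3&1\\
2&E_8&E_7&\text{\rm regular}&4&-1
\end{array}$$
\end{coro}

\begin{proof}
In the first six lines, $V\cap M$ is isomorphic, as a variety with an action of $v'$, to a linear representation. This representation is
\begin{itemize}
\item $\Hom(\FF^k,\FF^k)$ for $GL_{2k}$,
\item $\FF^m\oplus\FF$ for $Sp_{m+2}$,
\item $\FF^m$ for $SO_{m+2}$,
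\item $(\FF^2\otimes\FF^m)\oplus\Lambda^2\FF^2$ for $SO_{m+4}$.
\end{itemize}
The tensor product of two unipotent Jordan blocks of sizes $a$ and $b$ has a fixed space of dimension $\min(a,b)$, which gives $d_s$. In the last two lines, $\dim C_{M'}(v')$ is $13$ and $16$ \cite[Chapter 22]{LiSe}, while $\dim C_{L'}(v')$ is $7$ and $8$.
\end{proof}

\begin{exam}
The fourth line comes from the cuspidal data of a spin group which do not descend to the special orthogonal group. There $L$ maps onto $GL_2^r\times SO_{k(k+1)/2}$, and $N_G(L)/L$ has type $B_r$. The character $\gamma$ is $-1$ on transpositions and $(-1)^k$ on the sign change of one coordinate. For $p=2$, $G=F_4$ and $L$ of type $B_2$, the fifth line gives $\gamma=\sgn$.
\end{exam}

\section{Comparison of the two actions without cuspidality}\label{sec:compare}

{\it The character $\zeta$ is again arbitrary}, and we use the notation of \S\ref{sub:gsc}. Let $(n,\theta)$ be as in \S\ref{sub:ind}. Since $n$ stabilizes $(C,\cE)$, it stabilizes the $L$-class of $L_0$. So $nL\cap N_G(L_0)$ is not empty. Its image in $\cW$ is a coset of $\cW_L$, which we denote by $\cW_n$.

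\begin{prop}\label{prop:compare}
For each $x\in\cW_n$ there is $\kappa(x)\in GL(E)$ such that, for every pair $(g,\rho)$, the element $x$ preserves $e_EE_{g,\rho}=E\otimes Q_{g,\rho}$ and acts on it as $\kappa(x)\otimes\Theta'_{n,\theta}$.
\end{prop}

The point is that $\kappa(x)$ does not depend on $(g,\rho)$. This will let us carry information from $v$ to $u$.

\begin{proof}
Put $B=K_0^L$, and let $w:\Omega\to\Omega$ be the map $y\mapsto yn$. Then $\eta\circ w=\eta$.

\smallskip

{\it Step 1.} Since $K_0^G=\bar\pi_*\tilde B$, adjunction gives a morphism $c:\eta^*K_0^G\to\tilde B$ on $\Omega$. We claim that there is an isomorphism $\tau:w^*\tilde B\to\tilde B$ on $\Omega$ such that
\begin{equation}\label{eq:tau}
c\circ\eta^*\Theta_x=\tau\circ w^*c .
\end{equation}
The natural map $\mu:\tilde Y_0\to\eta^{-1}(Y_0)$ is finite \'etale. It satisfies $\eta\mu=\pi_0$ and $\mu(y_0x)=\mu(y_0)n$. Over $\eta^{-1}(Y_0)$ we have $\tilde B=\mu_*\cF_0$, and $c_y$ is the projection of $(\pi_{0*}\cF_0)_{\eta(y)}$ onto the summands indexed by $\mu^{-1}(y)$. By Theorem \ref{thm:gsc}(a), $\Theta_x$ maps the summands indexed by $\mu^{-1}(yn)$ onto those indexed by $\mu^{-1}(y)$. This defines $\tau$, and proves (\ref{eq:tau}), over $\eta^{-1}(Y_0)$.

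Now $\eta$ is \'etale, and $K_0^G$ and $B$ are intersection cohomology complexes. So $\eta^*K_0^G$, $\tilde B$ and $w^*\tilde B$ are the intersection cohomology extensions to $\Omega$ of their restrictions to $\eta^{-1}(Y_0)$. This extension functor is fully faithful, and the claim follows.

\smallskip

{\it Step 2.} Let $B'$ be the restriction of $B$ to the closed subset $ZL_\uni$, extended by zero. As $B$ is pulled back from $L/Z$, we have $B'=\Ql\boxtimes B|_{L_\uni}$. Put
$$R=\ind B',\qquad t=\dim Z+\dim G-\dim C_{L_0}(v_0).$$
Decompose $B'$ by Theorem \ref{thm:gsc}(b) for $L$, and apply \S\ref{sub:ind} to each summand. We see that $E\otimes K[-\nu]$ is a summand of $R$. We also see that $R[t]$ is a perverse sheaf on $X^+$, equal to the intermediate extension of
$$R[t]|_{Y^+}=\eta^+_*(\tilde B|_{\tilde Y^+})[t].$$
Since $\eta^+_*w^*=\eta^+_*$, the isomorphism $\eta_*^+\tau$ extends to an automorphism $T$ of $R$.

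The perverse sheaf $\tilde B|_{\tilde Y^+}[t]$ is semisimple. Up to shift, one of its isotypic components is $E\otimes IC(\overline{\tilde Y},\cF)$. The rule (\ref{eq:theta}) is an isomorphism $w^*\cF\to\cF$. By Schur's lemma, $\tau$ is given on this component by the tensor product of that isomorphism with some $\kappa(x)\in GL(E)$. So $T$ preserves $E\otimes K[-\nu]$ and acts on it as $\kappa(x)\otimes\Theta'_{n,\theta}$.

\smallskip

{\it Step 3.} The morphism $B\to B'$ induces $h:K_0^G|_{X^+}\to R$. Over $Y^+$, it is adjoint to $c|_{\tilde Y^+}$. So $h\Theta_x-Th$ vanishes over $Y^+$, by (\ref{eq:tau}). By Lemma \ref{lem:bound} for $K_0^G$ and by (\ref{eq:strata}), the support of $\cH^j(K_0^G|_{X^+})$ has dimension at most $t-j$. In other words, $K_0^G|_{X^+}[t]$ lies in perverse degrees $\leqslant0$. Hence $(h\Theta_x-Th)[t]$ factors through a morphism of perverse sheaves
$${}^p\!H^0(K_0^G|_{X^+}[t])\longrightarrow R[t].$$
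The image of this morphism is supported outside $Y^+$. It is zero, because $R[t]$ is an intermediate extension. Thus $h\Theta_x=Th$.

Over $G_\uni$, the morphism $h$ is the isomorphism used to obtain (\ref{eq:decomp}). So $\Theta_x$ acts on the summand $E\otimes K_\uni[-\nu]$ of $K_0^G|_{G_\uni}$ as $\kappa(x)\otimes\Theta'_{n,\theta}$, as required.
\end{proof}

\section{The stabilizers and the morphism $\varphi$}\label{sec:stab}

\subsection{Recollection} We recall the construction of \cite[\S\S2.2, 3.2 and 3.3]{Bo1}. Let $X_{\min}=\{g\in\overline Y\mid\delta(g)=0\}$. Its unipotent elements form the class of $u$. The covering $L/C_L^\circ(v)\to C$ gives a finite morphism
$$G\times_P(L/C_L^\circ(v)\times Z\times V)\longrightarrow G\times_PZCV,$$
whose fibres are free $A$-orbits. Let $\tilde X'_{\min}$ be the preimage of $X_{\min}$ in the first variety. The morphism $\pi':\tilde X'_{\min}\to X_{\min}$ is finite. The group $W_G(L,v)$ acts on the dense open subset $\pi'^{-1}(Y)=G/C_L^\circ(v)\times Z_\reg$ by $(g,z)n=(gn,n^{-1}zn)$. This action extends to $\tilde X'_{\min}$ and commutes with $G$ \cite[Theorem 3.3]{Bo1}.

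We write $H=H_G(L,v,1)$ for the stabilizer of the point $1*(1,1,v^{-1}u)$, which lies over $u$. The stabilizer $H_G(L,v,z)$ attached to any other $z\in Z$ is the group $H$ for $C_G^\circ(z)$ \cite[Proposition 3.7]{Bo1}. So it is enough to determine $H$.

\begin{lem}\label{lem:H}
An element $n\in W_G(L,v)$ lies in $H$ if and only if it centralizes $A$ and, for every $\zeta\in\Irr A$, the automorphism $\Theta'_n$ is the identity on $\cH_u^0K(\zeta)$.
\end{lem}

\begin{proof}
The part of $\tilde X'_{\min}$ over $G_\uni$ is open in the irreducible variety $G\times_P(L/C_L^\circ(v)\times\{1\}\times V)$, and it is finite over the class of $u$. So it is a single $G$-orbit. Hence $H$ is the kernel of the action of $W_G(L,v)$ on $\Phi=\pi'^{-1}(u)$. The normal subgroups $H$ and $A$ meet trivially, because $A$ acts freely. So they commute.

Now let $n$ centralize $A$. On $X_{\min}$, the complex $K(\zeta)$ is the sheaf $\pi'_*\Ql\otimes_{\Ql A}U$. This sheaf has no non-zero local section supported outside $Y$, so its endomorphisms are determined over $Y$. By (\ref{eq:theta}), $\Theta'_n$ therefore acts on $\cH_u^0K(\zeta)=\Ql[\Phi]\otimes_{\Ql A}U$ by $y\otimes\xi\mapsto yn^{-1}\otimes\xi$. This is the identity for all irreducible $U$ if and only if it is so for $U=\Ql A$, that is, if and only if $n$ acts trivially on $\Phi$.
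\end{proof}

\subsection{Multiplicity one} The next lemma uses the known structure of component groups. It is trivial when $A=A_G(v)$.

\begin{lem}\label{lem:one}
For every $\zeta\in\Irr A$, there is $\rho_\zeta\in\Irr A_G(v)$ whose restriction to $A$ contains $\zeta$ exactly once.
\end{lem}

\begin{proof}
Cover $G$ by the product of $Z(G)^\circ$ and a simply connected group. This replaces $A_G(v)$ by a central extension, and $A$ by its preimage. So we may assume that $G$ is simply connected and quasi-simple. There is nothing to prove if $A_G(v)$ is abelian or equal to $A$. In particular we may assume that $L\ne G$.

In classical types, $A_G(v)$ is abelian unless $G$ is a spin group, $p\ne2$, and no odd Jordan block of $v$ is repeated (see \cite[\S\S10--14]{Lu1}). In that case the general linear factors of $L$ carry only even blocks. So $A$ maps onto the component group of $v$ in the special orthogonal group, which consists of sign changes on the odd blocks. As $A$ also contains the image of $Z(G)$, we get $A=A_G(v)$.

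In exceptional types, the component group of a non-distinguished unipotent element of the adjoint group is cyclic or $\mathfrak S_3$ \cite[Chapter 22]{LiSe}. A central extension of a cyclic group is abelian, so we may assume that $A_G(v)$ is a central extension of $\mathfrak S_3$. Its irreducible characters then have degree at most $2$, and its derived group $D$ has order $3$. If $\zeta(1)=2$, any $\rho$ containing $\zeta$ will do. If $\zeta$ is linear and trivial on $A\cap D$, it extends to a linear character. In the remaining case, $D\subset A$ and $\zeta$ is non-trivial on $D$. Any $\rho$ containing $\zeta$ then restricts to $D$ as the sum of the two non-trivial characters, so it contains $\zeta$ once.
\end{proof}

\begin{coro}\label{cor:untwisted}
For every $(L,v,\zeta)$, the algebra $\End K$ is isomorphic to the group algebra of $N_\zeta/C_L(v)$.
\end{coro}

\begin{proof}
By Corollary \ref{cor:stalk}, $Q_{v,\rho_\zeta}$ is a line. Rescale the basis elements $\Theta'_{n,\theta}$ so that they act on it as $1$. They then multiply as the group elements do.
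\end{proof}

For cuspidal $\zeta$ this is \cite[Theorem 9.2]{Lu1}. For complex Lie algebras it was proved in \cite[Theorem 3.1]{AHJR}, also with modular coefficients, assuming that $C_G(u)\subset P$ and $N_\zeta=N$.

\subsection{Determination of $H$} In what follows, the objects $\cW$, $\cW_n$, $E$ and $E_{g,\rho}$ depend on $\zeta$, as in \S\ref{sub:gsc} and \S\ref{sec:compare}.

\begin{theo}\label{thm:H}
Let $v$ be any unipotent element of any Levi subgroup $L$ of $G$. For each $\zeta\in\Irr A$, choose $\rho_\zeta$ as in Lemma \ref{lem:one}. Then $n\in W_G(L,v)$ lies in $H$ if and only if $n$ centralizes $A$ and
$$\psi_{E_{u,\rho},E}(x)=\eps(n)\;\psi_{\rho_\zeta,\zeta}(n)\;\psi_{E_{v,\rho_\zeta},E}(x)$$
for all $\zeta\in\Irr A$, all $\rho\in\Irr A_G(u)$ with $e_EE_{u,\rho}\ne0$, and all $x\in\cW_n$.
\end{theo}

\begin{proof}
By Lemma \ref{lem:H}, we may assume that $n$ centralizes $A$. Fix $\zeta$. Then $n$ acts on the unique copy of $U$ in $\rho_\zeta$ by the scalar $\omega=\psi_{\rho_\zeta,\zeta}(n)$. By Corollary \ref{cor:stalk}, $\Theta'_n$ acts on the line $Q_{v,\rho_\zeta}$ by $\eps(n)\omega^{-1}$. By Proposition \ref{prop:compare}, the left and right sides of the equation are therefore
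$$\frac{\Tr\kappa(x)}{\dim E}\cdot\frac{\Tr(\Theta'_n,Q_{u,\rho})}{\dim Q_{u,\rho}}\qquad\text{and}\qquad\frac{\Tr\kappa(x)}{\dim E}.$$
We have $\kappa(yx)=y\,\kappa(x)$ for $y\in\cW_L$, and $\cW_L$ spans $\End E$. So $\Tr\kappa(x)\ne0$ for some $x\in\cW_n$. Hence the equation holds on $\cW_n$ if and only if $\Tr(\Theta'_n,Q_{u,\rho})=\dim Q_{u,\rho}$. Since $\Theta'_n$ has finite order, this means that it is the identity on $Q_{u,\rho}$. Finally $\cH_u^0K=\bigoplus_\rho\rho\otimes Q_{u,\rho}$, and Lemma \ref{lem:H} completes the proof.
\end{proof}

Assume now that $C_G(u)\subset P$ and $A=A_G(v)$. These are the conditions under which Bonnaf\'e's morphism $\varphi=\varphi^G_{L,v}:W_G^\circ(L,v)\to A$ is defined, by $H=\{w\varphi(w)\mid w\in W_G^\circ(L,v)\}$. The set $\Phi$ is then a single $A$-orbit \cite[Proposition 3.8]{Bo1}, on which $C_G(u)$ acts transitively. So the projection $P\to L$ induces a surjection $A_G(u)\to A$, and $\cH_u^0K$ affords the inflation $\zeta'$ of $\zeta$.

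\begin{coro}\label{cor:phi}
For $w\in W_G^\circ(L,v)$, the element $\varphi(w)$ is central in $A$ and satisfies $\varphi(w)^2=1$. It is determined by the equalities
$$\frac{\zeta(\varphi(w))}{\zeta(1)}=\eps(w)\,\frac{\psi_{E_{u,\zeta'},E}(x)}{\psi_{E_{v,\zeta},E}(x)}\qquad(\zeta\in\Irr A),$$
where $x$ is any element of $\cW_w$ at which the denominator is non-zero. Such elements exist.
\end{coro}

\begin{proof}
Apply Theorem \ref{thm:H} to $n=w\varphi(w)$, with $\rho_\zeta=\zeta$. Both $n$ and $w$ centralize $A$, so $\varphi(w)$ is central. Moreover $\eps(n)=\eps(w)$, $\cW_n=\cW_w$, and the image of $n$ in $A_G(v)$ is $\varphi(w)$. This gives the formula, and the existence of $x$ was shown in the proof of the theorem. The left side is a root of unity. The right side is rational, because characters of Weyl groups are rational. So $\varphi(w)$ acts as $\pm1$ in every irreducible representation of $A$.
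\end{proof}

\begin{exam}
Suppose further that $P$ is maximal, that $w\ne1$, and that the longest element of the Weyl group of $G$ acts as $-1$ on the roots. This element gives a central element $x$ of $\cW$ lying in $\cW_w$. It acts on an irreducible module $F$ as $(-1)^{b(F)}$, where $b(F)$ is the lowest degree in which $F$ occurs in the symmetric algebra of the reflection representation. Hence
$$\zeta(\varphi(w))/\zeta(1)=(-1)^{d+b(E_{u,\zeta'})+b(E_{v,\zeta})}.$$
For instance, let $p\ne2$, $G=Sp_6$ and $L=GL_1\times Sp_4$, and let $v$ have Jordan blocks $(2,2)$ in $Sp_4$. Its class is not regular and carries no cuspidal local system. Here $u$ has Jordan blocks $(4,2)$, and $P$ is the stabilizer of the image of $(u-1)^3$, so $C_G(u)\subset P$. Also $d=3$, and $A=A_G(v)$ has order $2$. For $\zeta\ne1$, the modules $E_{u,\zeta'}$ and $E_{v,\zeta}$ are labelled by the bipartitions $(\emptyset,3)$ and $(\emptyset,21)$, with $b=3$ and $b=5$. So $\varphi(w)\ne1$.
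\end{exam}

\section{Characteristic functions}\label{sec:frob}

Let $\FF$ be an algebraic closure of a finite field, and let $F$ be a Frobenius endomorphism of $G$. Assume that $\cE$ is cuspidal and that $P$, $L$, $v$ and $\cE$ are $F$-stable. Fix an isomorphism $F^*\cE\simeq\cE$. For $w\in W_G^\circ(L,v)$, choose $g_w\in G$ such that $g_w^{-1}F(g_w)\in N\cap C_G^\circ(v)$ represents $w^{-1}$. Let $(L_w,C_w,\cE_w)$ be the conjugate of $(L,C,\cE)$ by $g_w$.

The fixed isomorphism and Lusztig's $\Theta_w$ determine an isomorphism $F^*\cE_w\simeq\cE_w$ \cite[\S8.3]{Bo1}. Let $\mathcal X_w$ be the associated characteristic function on $C_w^F$. These are the normalizations through which generalized Green functions enter the values of character sheaves. By \cite[Proposition 8.6]{Bo1}, $\mathcal X_w$ and $\gamma(w)\mathcal X_1$ take the same value at $G^F$-conjugate elements. Theorem \ref{thm:gamma} makes this explicit, for every $p$ and every finite field.

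\begin{coro}
If $l\in C_w^F$ and $l'\in C^F$ are conjugate under $G^F$, then
$$\mathcal X_w(l)=\sgn(w)\,(-1)^{\dim C_{V\cap\, wV^-w^{-1}}(v)}\,\mathcal X_1(l').$$
\end{coro}

\end{document}
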